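\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}_x}
\newcommand{\Ex}{\mathbb{E}_x}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{A Martingale Proof of the\\ Differential Harnack Inequalities on Path Space}
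\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haslhofer, Kopfer and Naber proved that nonnegative functions $F$ on the path space of a Ricci-flat manifold $M^n$ satisfy
\[
\frac{\Ex[\Delta_\varphi F]}{\Ex[F]}-\frac{|\Ex[\nabla_\varphi F]|^2}{\Ex[F]^2}+\frac n2\norm{\varphi}^2\geq 0,
\]
and they obtained versions with error terms for general manifolds and for the Hessian. We give a short proof of these inequalities by applying Ito's formula to derivatives of the martingale $\Ex[F\,|\,\Sigma_t]$. In the Ricci-flat case the geometric input is that the heat flow commutes with the gradient and the divergence. In the general case the same computation shows that the trace inequality needs no bound for the full curvature tensor.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsubsection*{Differential Harnack Inequalities on Manifolds}

Li and Yau \cite{LY} showed that a positive solution of $\partial_tu=\Delta u$ on a complete manifold $M^n$ with $\Ric\geq0$ satisfies
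\begin{equation}\label{e:LY}
\frac{\Delta u}{u}-\frac{|\nabla u|^2}{u^2}+\frac{n}{2t}\geq 0 .
\end{equation}
Under stronger curvature assumptions, Hamilton \cite{Ham} proved a matrix inequality whose trace is \eqref{e:LY}. The value $u(t,x)$ is the average over Brownian paths $\gamma$ of a function of the single point $\gamma_t$. Haslhofer, Kopfer and Naber \cite{HKN} found analogues of both estimates for functions of the whole path. Our purpose is to derive their inequalities directly from Ito's formula on $M$.

\subsubsection*{Basics of Path Space}

Throughout, $M$ is complete with Ricci curvature bounded below. Let $P_xM$ be the space of continuous paths $\gamma:[0,\infty)\to M$ starting at $x$, with its filtration $\Sigma_t$ and the Wiener measure $\PP$ generated by $\Delta$. Fix an orthonormal basis $e_1,\ldots,e_n$ of $T_xM=\RR^n$. Let $U_t:\RR^n\to T_{\gamma_t}M$ be stochastic parallel transport and let $W$ be the anti-development of $\gamma$. Thus $W$ is a Euclidean Brownian motion with $d[W^a,W^c]=2\delta^{ac}dt$. We always identify a tensor at $\gamma_t$ with its components in the frame $U_t$, and we sum over repeated indices $a,c$. A cylinder function is a function
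\[
F=f(\gamma_{t_1},\ldots,\gamma_{t_k}),\qquad f\in C_c^\infty(M^k),\quad 0=t_0<t_1<\cdots<t_k .
\]
We write $H^1_0$ for the functions $\varphi:[0,\infty)\to\RR$ with $\varphi_0=0$ and $\norm{\varphi}^2=\int\dot\varphi^2\,dt<\infty$.

\subsection{The $\varphi$-Gradient and $\varphi$-Laplacian}

Given $\varphi\in H^1_0$ and $v\in\RR^n$, put $h_t=\varphi_tv$. The vector field $V_t=U_th_t$ on $P_xM$ acts on cylinder functions by $VF=\sum_i\ip{\nabla^{(i)}f,V_{t_i}}$, where $\nabla^{(i)}$ differentiates in the $i$-th variable. To give meaning to $V(VF)$ one also has to differentiate the frame. The covariant derivative of $U_t$ in the direction $V$ is $U_t\Omega_t$, where
\begin{equation}\label{e:Omega}
\Omega_t=\int_0^t\cR(\circ\, dW_s,h_s)\in\mathfrak{so}_n,\qquad \cR(u,w)=\nabla^2_{u,w}-\nabla^2_{w,u}.
\end{equation}
For smooth paths this follows by integrating $\nabla_t\nabla_VU=\cR(\dot\gamma,V)U$, and for Brownian paths it is classical \cite{Dr92,CM}. The Markovian connection of \cite{CM} and its Hessian are given on such fields by
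\begin{equation}\label{e:markov}
(\nabla_VV)_t=U_t\int_0^t\Omega_s\dot h_s\,ds,\qquad \Hess F(V,V)=V(VF)-(\nabla_VV)F .
\end{equation}

\begin{definition}[$\varphi$-derivatives, \cite{HKN}]
With $V=U(\varphi v)$ as above, set
\[
\ip{\nabla_\varphi F,v}=VF,\qquad \Hess_\varphi F(v,v)=\Hess F(V,V),\qquad \Delta_\varphi F=\Hess_\varphi F(e_a,e_a).
\]
\end{definition}

\subsection{The Inequality on Ricci-Flat Manifolds}

In the three theorems below, $\varphi\in H^1_0$ is arbitrary and $F\geq0$ is a cylinder function with $\Ex[F]>0$. The theorems pass to noncompactly supported $f$ and to limits of cylinder functions, see Section \ref{s:limits}. The first is the main theorem of \cite{HKN}.

\begin{theorem}[Differential Harnack inequality, Ricci-flat case]\label{t:flat}
If $\Ric=0$, then
\begin{equation}\label{e:flat}
\frac{\Ex[\Delta_\varphi F]}{\Ex[F]}-\frac{|\Ex[\nabla_\varphi F]|^2}{\Ex[F]^2}+\frac n2\norm{\varphi}^2\geq 0 .
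\end{equation}
More precisely, the left hand side is the variance of the vector $\frac12\int_0^\infty\dot\varphi\,dW$ under the probability measure $F\,d\PP/\Ex[F]$.
\end{theorem}

\begin{example}[Li-Yau inequality]
For $F=f(\gamma_t)$ and $\varphi_s=\min(s/t,1)$, the inequality \eqref{e:flat} is \eqref{e:LY} for the heat flow of $f$, as observed in \cite{HKN}. The deficit in \eqref{e:LY} is therefore the variance of $W_t/2t$ under the weight $f(\gamma_t)$.
\end{example}

\subsection{The Inequalities on General Manifolds}

Now suppose that $t_k\leq T$. Let $R$ be the scalar curvature, let $K$ be the supremum of the operator norm of $\Ric$, and let $C$ denote constants depending only on $n$ and $T$.

\begin{theorem}[Differential Harnack inequality]\label{t:trace}
If $\eps=\sup(|\Ric|+|\nabla R|)$ is finite, then
\[
\frac{\Ex[\Delta_\varphi F]}{\Ex[F]}-\frac{|\Ex[\nabla_\varphi F]|^2}{\Ex[F]^2}
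+\left(\frac n2(1+KT)^2+C(1+K)\,\eps\,\frac{\Ex[F^2]^{1/2}}{\Ex[F]}\right)\norm{\varphi}^2\geq0 .
\]
\end{theorem}

This implies the inequality of \cite{HKN} for general manifolds, whose error terms depend on bounds for $\Rm$ and $\nabla\Ric$. Here the dependence on $\Rm$ has disappeared. If $\Ric=\Lambda g$, the error terms depend only on $\Lambda,n,T$ and tend to zero with $\Lambda$, which is their result for Einstein manifolds. We also recover their matrix inequality.

\begin{theorem}[Differential Matrix Harnack inequality]\label{t:matrix}
If $\eps=\sup(|\Rm|+|\nabla\Ric|)$ is finite, then as quadratic forms on $T_xM$,
\begin{multline*}
\frac{\Ex[\Hess_\varphi F]}{\Ex[F]}-\frac{\Ex[\nabla_\varphi F]\otimes\Ex[\nabla_\varphi F]}{\Ex[F]^2}\\
+\left(\frac12(1+KT)^2+C(1+K)\,\eps\,\frac{\Ex[F^2]^{1/2}}{\Ex[F]}\right)\norm{\varphi}^2g_x\geq0 .
\end{multline*}
\end{theorem}

\subsection{Relation to Earlier Work}

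The proof in \cite{HKN} integrates by parts twice on path space, and must then differentiate the stochastic integral produced by the first integration. This uses the intertwining formula for the Ito map, Girsanov's theorem for tangent processes, integration by parts along random vector fields, and a commutator formula of Cruzeiro and Fang. When $\Ric\neq0$ it also uses a second, modified connection. We need none of these, and no stochastic integral is differentiated on path space. We do keep the last step of \cite{HKN}, namely that a variance is nonnegative. Formula \eqref{e:hess} below, which we rederive from the definitions, is also theirs.

Our method comes from the martingale proofs of Bismut-type formulas. For functions of one time, see Elworthy-Li \cite{EL94} for derivative formulas, Driver-Thalmaier \cite{DT} and Thalmaier-Thompson \cite{TT} for divergence formulas, Hsu-Wang \cite{HW} for vector bundles, and Arnaudon-Plank-Thalmaier \cite{APT} for the Hessian. For several times, first order integration by parts is due to Driver \cite{Dr92}, and proofs by Ito calculus appear in \cite{EL96,Dr97,Hsu}. The idea of computing evolution equations for path space derivatives of $\Ex[F\,|\,\Sigma_t]$ is taken from Haslhofer-Naber \cite{HN}. Accordingly, we claim no novelty for the first order formulas \eqref{e:first} and Lemma \ref{l:first}, although we prove them. The additional observation is that the drift of $\Delta_\varphi\Ex[F\,|\,\Sigma_t]$ is, up to lower order terms, a divergence. Its expectation is then given by a first order formula.

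\subsection{Outline of the Paper}

In Section \ref{s:prelim} we write the $\varphi$-derivatives as derivatives on $M^k$, and $\Ex[F\,|\,\Sigma_t]$ as a heat flow. In Section \ref{s:flat} we prove Theorem \ref{t:flat}. In Section \ref{s:general} we repeat that proof with the curvature terms included, which gives Theorems \ref{t:trace} and \ref{t:matrix} together.

\section{Preliminaries}\label{s:prelim}

Let $\Box=\partial_t+\Delta$, where $\Delta$ acts on tensors as the connection Laplacian. For a smooth time-dependent tensor field $w$, evaluated at $(t,\gamma_t)$, Ito's formula reads \cite{Hsu}
\begin{equation}\label{e:ito}
dw=\nabla_cw\,dW^c+\Box w\,dt .
\end{equation}
We write $\simeq$ for equality up to the differential of a local martingale. For a function $f$ and a vector field $y$, Bochner's commutation formula and its formal adjoint are
\begin{equation}\label{e:bochner}
\Box\nabla f=\nabla\Box f+\Ric\nabla f,\qquad \Box\Div y=\Div\Box y-\Div(\Ric y).
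\end{equation}
For the general case we also need the untraced Ricci identity
\begin{equation}\label{e:ricci}
\begin{split}
(\Box\nabla y)(u)&=\nabla_u\Box y+\nabla_{\Ric u}\,y+S(u,y),\\
S(u,y)&:=2\cR(e_c,u)\nabla_cy+(\nabla_c\cR)(e_c,u)y .
\end{split}
\end{equation}
By the second Bianchi identity, $|(\nabla_c\cR)(e_c,\cdot)|\leq C|\nabla\Ric|$.

\subsection{Derivatives of Cylinder Functions}

A \emph{cylinder vector at time $t_k$} is a random vector $Y=y(\gamma_{t_1},\ldots,\gamma_{t_k})$, where $y(x_1,\ldots,x_k)\in T_{x_k}M$ is smooth with compact support. For any continuous $\RR^n$-valued process $h$, we denote covariant derivatives on $M^k$ in the direction $(h_{t_1},\ldots,h_{t_k})$ by
\[
D_hF=\sum_i\nabla^{(i)}_{h_{t_i}}f,\qquad D_hY=\sum_i\nabla^{(i)}_{h_{t_i}}y,\qquad D_h^2F=\sum_{i,l}(\nabla^{(i)}\nabla^{(l)}f)(h_{t_i},h_{t_l}),
\]
and we set $\Div_\varphi Y=\ip{D_{\varphi e_a}Y,e_a}$.

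For $h=\varphi v$ and $V=Uh$, the product rule gives $V(VF)=D^2_hF+D_{\Omega h}F$. Hence \eqref{e:markov} says that
\begin{equation}\label{e:hess}
\Hess_\varphi F(v,v)=D_h^2F+D_\kappa F,\qquad \kappa_t:=\Omega_th_t-\int_0^t\Omega_s\dot h_s\,ds=\int_0^t\cR(\circ\, dW_s,h_s)h_s .
\end{equation}
Summing over $v=e_1,\ldots,e_n$ turns $\kappa$ into $\int\varphi^2\Ric\circ\, dW$. In particular,
\begin{equation}\label{e:lapflat}
\Delta_\varphi F=\sum_{i,l}\varphi_{t_i}\varphi_{t_l}\nabla^{(i)}_a\nabla^{(l)}_af\qquad\text{if }\Ric=0 .
\end{equation}

\subsection{Heat Flow of Cylinder Functions}\label{s:heat}

We define $f_t$ backwards in time. For $t\in[t_{j-1},t_j]$ it is a function of $j-1$ \emph{frozen} variables and one \emph{running} variable, and it solves $\Box f_t=0$ in the running variable. For $j=k$ its terminal value is $f$. For $j<k$ its terminal value is the solution on the next interval at time $t_j$, restricted to the diagonal $x_{j+1}=x_j$. Each terminal value is smooth with compact support, so the heat semigroup provides a solution that is bounded and smooth in all variables. The same construction turns $y$ into a vector field $y_t$ in the running variable. Put
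\[
F_t=f_t(\gamma_{t_1},\ldots,\gamma_{t_{j-1}},\gamma_t),\qquad Y_t=y_t(\gamma_{t_1},\ldots,\gamma_{t_{j-1}},\gamma_t).
\]
From now on the undecorated operators $\nabla,\Div,\Delta,\Box$ act on the running variable. By \eqref{e:ito}, $F_t$ and $Y_t$ are bounded martingales that end at $F$ and $Y$, with
\[
dF_t=\ip{\nabla F_t,dW_t},\qquad dY_t=\nabla_cY_t\,dW^c_t .
\]
Thus, for every square integrable adapted process $b$, the Ito isometry gives
\begin{equation}\label{e:isometry}
\Ex\left[F\int_0^\infty\ip{b_t,dW_t}\right]=2\int_0^{t_k}\Ex\big[\ip{\nabla F_t,b_t}\big]\,dt .
\end{equation}

We apply $D_h$, $D_h^2$ and the $\varphi$-derivatives to $F_t$, $Y_t$ and $\nabla F_t$ using the times $t_1,\ldots,t_{j-1},t$. A superscript minus marks the part that involves only frozen variables, so that
\[
D_h=D_h^-+\nabla_{h_t}.
\]
The coefficients of $D_h^-$ are fixed at time $t_{j-1}$, and $D_h^-$ commutes with $\Box$ and $\nabla$. The diagonal is totally geodesic, so by the chain rule the processes $D_hF_t$, $D_hY_t$ and $D^2_hF_t$ are continuous across each $t_j$. They start from zero if $h_0=0$. We may therefore compute their differentials on each interval separately and then integrate from $0$ to $t_k$.

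\subsection{Integrability on Noncompact Manifolds}\label{s:int}

This subsection can be skipped if $M$ is compact. A complete manifold with Ricci curvature bounded below carries a smooth proper function $r\geq0$ with $|\nabla r|+|\Delta r|$ bounded \cite[Ch.~I, Thm.~4.2]{SY}. Cutting off $r/m$ gives functions $\chi_m\in C_c^\infty(M)$ with $0\leq\chi_m\leq1$, $\chi_m\to1$ and $|\nabla\chi_m|+|\Delta\chi_m|=O(1/m)$.

\begin{lemma}[integrability]\label{l:int}
Suppose $\Ric$ and $\nabla R$ are bounded. Let $w$ be one of $f_t$, $y_t$, $\nabla f_t$, $\Delta f_t$, $\Div y_t$, or a derivative of one of them in the frozen variables. Then $w$, $\nabla w$ and $\Box w$, evaluated along $\gamma$, lie in $L^2(dt\otimes\PP)$. If $\Rm$ and $\nabla\Ric$ are bounded, the same holds for $w=\nabla^2f_t$ and $w=\nabla y_t$.
\end{lemma}

\begin{proof}
Work on $[t_{j-1},t_j]$. Each $w$ is compactly supported in the frozen variables and bounded at time $t_j$. With $c_0$ independent of $m$, we have
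\[
\Box(\chi_m^2|w|^2)\geq\chi_m^2|\nabla w|^2-c_0\big(|w|^2+|\Box w|^2\big).
\]
By \eqref{e:ito} and Fatou's lemma, $w,\Box w\in L^2$ therefore implies $\nabla w\in L^2$. Apply this first to the bounded solutions $f_t$ and $y_t$, then to $\nabla f_t$, and then to the remaining fields. At each stage $w$ and $\Box w$ are in $L^2$ by the preceding stages and by \eqref{e:bochner}, \eqref{e:ricci} and $\Div\Ric=\frac12\nabla R$. Derivatives of $f_t$ and $y_t$ in the frozen variables are again bounded solutions, so the same argument covers them.
\end{proof}

\begin{remark}[taking expectations]\label{r:int}
The lemma is used in two ways.

(i) Say that a continuous semimartingale is of class $H^2$ if its terminal value, its martingale part and the total variation of its drift are square integrable. The fields in Lemma \ref{l:int} give processes of this class. By the Doob and Burkholder-Davis-Gundy inequalities, the local martingale part of a product of two such processes is a martingale. Every process to which we apply $\simeq$ before taking an expectation is a finite sum of such products.

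(ii) We apply first order formulas for cylinder vectors to $Y=\nabla F_t$ and $Y=\Ric\nabla F_t$, for fixed $t$. These need not have compact support in the last variable. However, for almost every $t$ both $Y$ and the derivative of $Y$ in question are in $L^2(\PP)$. Since $D_h(\chi_mY)=\chi_mD_hY+\ip{\nabla\chi_m,h_t}Y$, the formulas for $\chi_m(\gamma_t)Y$ converge to those for $Y$.
\end{remark}

\section{The Ricci-Flat Case}\label{s:flat}

\begin{proof}[Proof of Theorem \ref{t:flat}]
By the definitions and \eqref{e:lapflat},
\begin{align*}
\nabla_\varphi F_t&=\nabla_\varphi^-F_t+\varphi_t\nabla F_t,\\
\Div_\varphi Y_t&=\Div^-_\varphi Y_t+\varphi_t\Div Y_t,\\
\Delta_\varphi F_t&=\Delta_\varphi^-F_t+2\varphi_t\Div_\varphi^-\nabla F_t+\varphi_t^2\Delta F_t .
\end{align*}
Since $\Ric=0$, the operator $\Box$ commutes with $\nabla$ and $\Div$ by \eqref{e:bochner}. Hence every derivative of $F_t$ or $Y_t$ on the right is a martingale on $[t_{j-1},t_j]$, and drift arises only from the explicit factors $\varphi_t$. With $Z_t=\frac12\int_0^t\dot\varphi\,dW$ we obtain
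\begin{align}
d\,\nabla_\varphi F_t&\simeq\dot\varphi_t\nabla F_t\,dt\simeq d(F_tZ_t),\label{e:d1}\\
d\Div_\varphi Y_t&\simeq\dot\varphi_t\Div Y_t\,dt\simeq d\ip{Y_t,Z_t},\label{e:d2}\\
d\,\Delta_\varphi F_t&\simeq2\dot\varphi_t\Div_\varphi\nabla F_t\,dt .\label{e:d3}
\end{align}
The second relations in \eqref{e:d1} and \eqref{e:d2} are the covariations of $F_t$ and $Y_t$ with the martingale $Z_t$. Taking expectations in these two lines gives
\begin{equation}\label{e:first}
\Ex[\nabla_\varphi F]=\Ex[FZ_\infty],\qquad \Ex[\Div_\varphi Y]=\Ex[\ip{Y,Z_t}]
\end{equation}
for every cylinder function $F$ and every cylinder vector $Y$ at time $t$. Now take expectations in \eqref{e:d3}, and use \eqref{e:first} with $Y=\nabla F_t$ and then \eqref{e:isometry}:
\[
\Ex[\Delta_\varphi F]=2\int_0^{t_k}\dot\varphi_t\,\Ex[\ip{\nabla F_t,Z_t}]\,dt=\Ex\left[F\int_0^\infty\dot\varphi_t\ip{Z_t,dW_t}\right].
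\]
Since $d|Z_t|^2=\dot\varphi_t\ip{Z_t,dW_t}+\frac n2\dot\varphi_t^2\,dt$, this says that
\begin{equation}\label{e:second}
\Ex[\Delta_\varphi F]=\Ex\left[F\left(|Z_\infty|^2-\tfrac n2\norm{\varphi}^2\right)\right].
\end{equation}
The left hand side of \eqref{e:flat} therefore equals
\[
\frac{\Ex[F|Z_\infty|^2]}{\Ex[F]}-\frac{|\Ex[FZ_\infty]|^2}{\Ex[F]^2},
\]
which is the asserted variance.
\end{proof}

\section{The General Case}\label{s:general}

Let $t_k\leq T$ and $h=\varphi v$, and let $\Omega$ and $\kappa$ be as in \eqref{e:Omega} and \eqref{e:hess}. Put
\[
A_t=\dot\varphi_t\,\mathrm{Id}+\varphi_t\Ric,\qquad \eta_t=A_tv=\dot h_t+\Ric h_t,\qquad \zeta_t=\frac12\int_0^t\ip{\eta_s,dW_s}.
\]
In Ito form,
\begin{equation}\label{e:dOmega}
d\Omega=\cR(dW,h)+(\nabla_c\cR)(e_c,h)\,dt,\qquad d\kappa=(d\Omega)h .
\end{equation}
We treat both theorems at once. For Theorem \ref{t:matrix}, the symbol $\sum_v$ stands for a single term with a unit vector $v$. For Theorem \ref{t:trace}, it stands for the sum over $v=e_1,\ldots,e_n$, and then
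\begin{equation}\label{e:traces}
\sum_v\Omega_tv=\int_0^t\varphi\Ric\circ\, dW,\qquad \sum_v\kappa_t=\int_0^t\varphi^2\Ric\circ\, dW,\qquad \sum_v(\nabla_v\Ric)v=\tfrac12\nabla R,
\end{equation}
where $\Ric\circ\, dW=\Ric dW+\frac12\nabla R\,dt$.

We compute differentials for a single $v$, which requires no curvature bounds. Apart from $D_hF_t$ and $F_t\zeta_t$, we take expectations only after applying $\sum_v$. In the setting of Theorem \ref{t:trace}, this replaces $\nabla y_t$ and $\nabla^2f_t$ by their traces, and $\Omega v$ and $\kappa$ by the processes in \eqref{e:traces}, which are of class $H^2$. Hence Remark \ref{r:int} applies in both settings.

\subsection{First and Second Order Formulas}

\begin{lemma}[first order formulas]\label{l:first}
For a cylinder function $F$, and a cylinder vector $Y$ at time $t\leq T$,
\[
\Ex[D_hF]=\Ex[F\zeta_T],\qquad \Ex\Big[\sum_v\ip{D_hY,v}\Big]=\Ex\Big[\sum_v\ip{Y,\zeta_tv-\Omega_tv}\Big].
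\]
\end{lemma}

\begin{proof}
Write $D_h=D_h^-+\nabla_h$. By \eqref{e:bochner} we have $d\,D_hF_s\simeq\ip{\nabla F_s,\eta}\,ds\simeq d(F_s\zeta_s)$, which gives the first formula. By \eqref{e:ricci} and \eqref{e:dOmega},
\[
d\,D_hY_s\simeq\big(\nabla_\eta Y_s+S(h,Y_s)\big)\,ds,\qquad d(\zeta_sY_s)\simeq\nabla_\eta Y_s\,ds,\qquad d(\Omega_sY_s)\simeq S(h,Y_s)\,ds .
\]
Thus $D_hY_s-\zeta_sY_s-\Omega_sY_s$ is a local martingale starting from zero. Pair it with $v$, use that $\Omega$ is antisymmetric, sum, and take expectations.
\end{proof}

\begin{proposition}[second order formula]\label{p:second}
Set $b=\frac12\Ric\kappa-\frac12(\nabla_h\Ric)h-A\Omega v$. Then every cylinder function $F$ satisfies
\[
\Ex\Big[\sum_v\Hess_\varphi F(v,v)\Big]=\Ex\left[F\sum_v\left(\zeta_T^2-\frac12\int_0^T|\eta|^2\,dt+\int_0^T\ip{b,dW}\right)\right].
\]
\end{proposition}

\begin{proof}
Let $N=\nabla F_t$, so that $\Box N=\Ric N$. By \eqref{e:hess},
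\[
\Hess_\varphi F_t(v,v)=\big((D_h^-)^2F_t+D_\kappa^-F_t\big)+2\ip{D_h^-N,h}+\ip{\nabla_hN,h}+\ip{N,\kappa}.
\]
The first bracket has no drift on $[t_{j-1},t_j]$. For the other three terms we use \eqref{e:bochner}, \eqref{e:ricci} and \eqref{e:dOmega}, respectively, together with the symmetry of $\nabla N$ and the antisymmetry of $\cR(\cdot,\cdot)$:
\begin{align*}
d\ip{D_h^-N,h}&\simeq\ip{D_h^-N,\eta}\,dt,\\
d\ip{\nabla_hN,h}&\simeq\big(2\ip{\nabla_hN,\eta}+\ip{N,(\nabla_h\Ric)h}+\ip{S(h,N),h}\big)\,dt,\\
d\ip{N,\kappa}&\simeq\big(\ip{N,\Ric\kappa}-\ip{S(h,N),h}\big)\,dt .
\end{align*}
The terms containing $S$ cancel. Since $\ip{D_h(AN),v}=\ip{D_hN,\eta}+\ip{N,(\nabla_h\Ric)h}$, what remains is
\[
d\Hess_\varphi F_t(v,v)\simeq\big(2\ip{D_h(AN),v}+\ip{N,\Ric\kappa-(\nabla_h\Ric)h}\big)\,dt .
\]
Sum, take expectations, and apply Lemma \ref{l:first} with $Y=A_t\nabla F_t$ and then \eqref{e:isometry}. This gives
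\[
\Ex\Big[\sum_v\Hess_\varphi F(v,v)\Big]=2\int_0^{t_k}\Ex\Big[\sum_v\ip{N,\zeta\eta+b}\Big]dt=\Ex\left[F\sum_v\int_0^T\ip{\zeta\eta+b,dW}\right].
\]
Finally, $d(\zeta^2)=\zeta\ip{\eta,dW}+\frac12|\eta|^2\,dt$.
\end{proof}

\subsection{Differential Harnack and Differential Matrix Harnack}

\begin{proof}[Proof of Theorems \ref{t:trace} and \ref{t:matrix}]
By homogeneity assume $\Ex[F]=1$ and $\norm{\varphi}=1$. Then $|\varphi_t|\leq\sqrt t$, so the operator norm of $A_t$ is at most $\alpha_t:=|\dot\varphi_t|+K\sqrt t$, and
\[
\int_0^T|\eta|^2\,dt\leq\int_0^T\alpha^2\,dt\leq(1+KT)^2 .
\]
Let $\eps$ be as in the theorem under consideration. The Ito isometry, applied to \eqref{e:dOmega} or to \eqref{e:traces}, bounds $\sum_v\Omega_tv$ and $\sum_v\kappa_t$ in $L^2(\PP)$ by $C\eps$. Also $|\sum_v(\nabla_h\Ric)h|\leq C\eps$. Therefore
\[
\Big\|\sum_vb_t\Big\|_{L^2}\leq C\eps\,(1+K+\alpha_t),\qquad\text{and hence}\qquad \Big\|\sum_v\int_0^T\ip{b,dW}\Big\|_{L^2}\leq C(1+K)\,\eps .
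\]
By the Cauchy-Schwarz inequality and Lemma \ref{l:first},
\[
\Ex[F\zeta_T^2]\geq\Ex[F\zeta_T]^2=\ip{\Ex[\nabla_\varphi F],v}^2 .
\]
Inserting these three estimates into Proposition \ref{p:second} yields
\[
\Ex\Big[\sum_v\Hess_\varphi F(v,v)\Big]\geq\sum_v\left(\ip{\Ex[\nabla_\varphi F],v}^2-\tfrac12(1+KT)^2\right)-C(1+K)\,\eps\,\Ex[F^2]^{1/2}.
\]
With one unit vector this is Theorem \ref{t:matrix}, and with an orthonormal basis it is Theorem \ref{t:trace}.
\end{proof}

\subsection{More General Functions}\label{s:limits}

The identities \eqref{e:first} and \eqref{e:second}, Lemma \ref{l:first} and Proposition \ref{p:second} hold for cylinder functions of any sign. They express the expected derivatives of $F$ as integrals of $F$ against fixed weights in $L^2(\PP)$. So they persist whenever $F$ is an $L^2$-limit of cylinder functions whose relevant $\varphi$-derivatives converge in $L^1$, the derivatives of $F$ being these limits. In the general case the approximations are taken with $t_k\leq T$. The inequalities were deduced from the identities using only $F\geq0$ and $F\in L^2$. Hence all three theorems hold for every nonnegative $F$ in this closure with $\Ex[F]>0$.

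They also hold for every smooth $f\geq0$, without any support condition, for which the expectations in the statement converge absolutely. Indeed, $G_m=\prod_i\chi_m(\gamma_{t_i})$ satisfies
\[
\Delta_\varphi(G_mF)=G_m\Delta_\varphi F+2\ip{\nabla_\varphi G_m,\nabla_\varphi F}+F\Delta_\varphi G_m .
\]
Here $\nabla_\varphi G_m\to0$ uniformly. By \eqref{e:hess} and \eqref{e:traces}, $\Delta_\varphi G_m\to0$ in $L^2$, and uniformly if $\Ric=0$. Thus the inequality for $G_mF$ converges to the inequality for $F$. For Theorem \ref{t:matrix} one argues in the same way, choosing $r$ in Section \ref{s:int} with bounded gradient and bounded Hessian, which is possible on a complete manifold of bounded curvature \cite{Tam}.

\end{document}
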